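\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Oc{\mathcal{O}}
\def\om{\omega}
\def\l{\lambda}
\DeclareMathOperator{\lt}{lt}

\title[Newton--Okounkov polytopes via rank one matrices]
{Newton--Okounkov polytopes of flag varieties via rank one matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M15, 52B20, 05E10}
\keywords{Newton--Okounkov polytope, flag variety, Dyck path, rational curve}

\begin{document}
\begin{abstract}
We give a direct proof of Kiritchenko's theorem that the Feigin--Fourier--Littelmann--Vinberg
polytopes are the Newton--Okounkov bodies of $GL_n/B$ for a flag of translated Schubert
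subvarieties.
Each Dyck path inequality is read off from the degree of one rational curve, which is built from
a matrix of rank one.
The proof needs no volumes, no lattice point counts and no representation theory.
\end{abstract}
\maketitle

\section{Introduction}
The Newton--Okounkov body of a line bundle records the values of a valuation on the sections
of its powers \cite{KK,LM}.
To show that the body contains a given polytope, it is enough to write down suitable sections.
The opposite inclusion is a statement about all sections, and it is usually obtained indirectly,
by showing that the body and the polytope have equal volumes.

Kiritchenko \cite[Theorem 2.1]{K17} determined these bodies for the variety of complete flags in
$\C^n$ and a valuation that goes back to Anderson \cite[Section 6.4]{An}.
They are the Feigin--Fourier--Littelmann--Vinberg polytopes $FFLV(\l)$ of \cite{FFL}, which are
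cut out of the positive orthant by one inequality for each Dyck path.
She later gave a shorter proof based on Pl\"ucker coordinates and Minkowski sums
\cite[proof of Theorem 3.3]{K19}, the simplest earlier proof that we know of.
Fujita \cite{Fu} extended the theorem to marked chain-order polytopes, and Makhlin \cite{M}
constructed the corresponding sagbi degenerations.
All these works use the fact that $FFLV(\l)$ has the correct volume or the correct number of
lattice points.
That fact is a separate theorem.
It comes either from the basis theorem of \cite{FFL}, or from the Gelfand--Zetlin basis together
with a comparison of two polytopes \cite{ABS}, \cite[Section 4]{K17}.

Here we remove this ingredient.
To a Dyck path $D$ from $\l_i$ to $\l_j$ we attach a rational curve through the generic flag.
Up to higher order terms, moving along the curve multiplies the coordinates on $D$ by $1+t$ and
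fixes the others.
So the lowest term of a section is multiplied by a power of $1+t$ whose exponent is the
left-hand side of the Dyck path inequality.
The curve has degree at most $\l_i-\l_j$, which is the right-hand side.
For the other inclusion we keep the known argument of \cite{FFL,K19}, and include its short proof.

Section \ref{s.main} states the theorem and expresses the valuation in matrix coordinates.
Section \ref{s.proof} gives the whole proof.
Section \ref{s.comparison} compares it with earlier ones and records the sources of its steps.

\section{Main result}\label{s.main}
We first recall the setting of \cite{K17}, and then translate it into the language of
triangular matrices.

\subsection{Valuation}\label{ss.val}
Let $B\subset GL_n(\C)$ be the upper triangular subgroup, and $X=GL_n/B$ the variety of flags
$M^1\subset\ldots\subset M^{n-1}\subset\C^n$.
Put $d=\binom n2$, $X_w=\overline{BwB/B}$ and $C=Bw_0B/B$.
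For $0\le m\le d$, let $w_m\in S_n$ be the product of the last $d-m$ letters of the word
$$(s_1)(s_2s_1)\ldots(s_{n-1}\ldots s_1),\qquad s_i=(i~\,i+1),$$
and put $Y_m=w_0w_m^{-1}X_{w_m}$.
Coordinates $y_1,\ldots,y_d$ on the affine space $C$ are called {\em compatible} if
$Y_m\cap C=\{y_1=\ldots=y_m=0\}$ for all $m$.
For a nonzero polynomial $f$ in such coordinates, let $v(f)\in\Z^d$ be the lexicographically
smallest exponent that occurs in $f$.
Thus
$$v(y_1)>v(y_2)>\ldots>v(y_d)>0.$$
We put $v(f/g)=v(f)-v(g)$ and $v(0)=\infty$.
All compatible systems define the same valuation.
Indeed, if $y'_1,\ldots,y'_d$ is another one, then $y'_m$ is a nonzero constant multiple of $y_m$
on $Y_{m-1}\cap C$, so $v(y'_m)=v(y_m)$.

Let $\om_k=(1,\ldots,1,0,\ldots,0)\in\Z^n$ have $k$ ones, and let $L_{\om_k}$ be the pullback of
$\Oc(1)$ under the map $X\to\P(\Lambda^k\C^n)$ given by the Pl\"ucker coordinates of $M^k$.
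For a dominant weight $\l=(\l_1\ge\ldots\ge\l_n)\in\Z^n$, put
$$L_\l=\bigotimes_{k=1}^{n-1}L_{\om_k}^{\otimes(\l_k-\l_{k+1})}.$$
Trivializing $L_\l$ over $C$ identifies $H^0(X,L_\l)$ with a space $H_\l$ of polynomials on $C$.
The Newton--Okounkov body $\Delta_v(X,L_\l)$ is the closed convex hull of the points $v(f)/N$,
where $N\ge1$ and $0\ne f\in H_{N\l}$.

\begin{thm}[Kiritchenko]\label{t.main}
For every dominant weight $\l$, we have $\Delta_v(X,L_\l)=FFLV(\l)$.
\end{thm}

The polytope is defined as follows.
A {\em cell} is a matrix position $(a,b)$ with $1\le a<b\le n$.
List the cells from the bottom row to the top row, and from right to left within each row:
\begin{equation}\label{e.order}
(n-1,n);\quad (n-2,n),\ (n-2,n-1);\quad\ldots;\quad(1,n),\ldots,(1,2).
\end{equation}
Denote the coordinates of $u\in\R^d$ by $u_{ab}$ in this order, so that $u_{ab}$ is the
coordinate $u^{b-a}_a$ of \cite{K17}.
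For a set $E$ of cells, write $u(E)=\sum_{(a,b)\in E}u_{ab}$.
For $i<j$, a {\em Dyck path from $\l_i$ to $\l_j$} is a sequence of cells that leads from
$(i,i+1)$ to $(j-1,j)$ by unit steps to the right or down.
Then $FFLV(\l)$ consists of all $u\in\R^d_{\ge0}$ such that
$$u(D)\le\l_i-\l_j$$
for all $i<j$ and all Dyck paths $D$ from $\l_i$ to $\l_j$.

\subsection{Coordinates}\label{ss.coord}
Write vectors of $\C^n$ as rows with respect to the reversed standard basis $e_n,\ldots,e_1$.
For an invertible matrix $g$, let $[g]$ be the flag whose $k$-th subspace is spanned by the first
$k$ rows of $g$.
Every flag in $C$ equals $[x]=w_0x^{T}B$ for a unique upper unitriangular matrix $x=(x_{ab})$.
The following is stated in \cite[Remark 3.1]{K19}.

\begin{lemma}\label{l.coord}
The entries $x_{ab}$, taken in the order \eqref{e.order}, are compatible coordinates.
\end{lemma}
\begin{proof}
Let $U$ and $U^-$ be the upper and lower unitriangular subgroups.
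Since $w^{-1}BwB/B=(U^-\cap w^{-1}Uw)B/B$, the set $w_0w^{-1}X_w\cap C$ is the coordinate subspace
on which $x_{ab}=0$ unless $(a,b)$ is an inversion of $w$, that is, $w(a)>w(b)$.
Suppose that $w_m$ consists of $s_l\ldots s_1$ followed by the last $a-1$ brackets of the word.
By induction on the length, its one-line notation is $n,n-1,\ldots,n-a+2,\,l+1$ followed by the
remaining numbers in increasing order.
Its inversions are the cells of the first $a-1$ rows and the cells $(a,a+1),\ldots,(a,a+l)$.
These are the last $d-m$ cells of \eqref{e.order}.
\end{proof}

From now on $y_1,\ldots,y_d$ are these coordinates.
For instance, if $n=4$, then
$$x=\begin{pmatrix}1&y_6&y_5&y_4\\0&1&y_3&y_2\\0&0&1&y_1\\0&0&0&1\end{pmatrix}.$$
Note that $v(x_{ab})$ increases when the cell moves down or to the right.

We trivialize $L_{\om_k}$ over $C$ by the Pl\"ucker coordinate in the columns $1,\ldots,k$, and
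$L_\l$ by the corresponding product.
Then $H_{\om_k}$ contains the $k\times k$ minors of the first $k$ rows of $x$, and
$H_\l H_\mu\subset H_{\l+\mu}$.

\section{Proof of Theorem \ref{t.main}}\label{s.proof}
We begin with two facts about the curve of flags defined by a rank one matrix: a bound on its
degree and a formula for its coordinates.

\subsection{Preliminaries}
Let $K\supset\C$ be a field, $g\in GL_n(K)$, and $R$ an $n\times n$ matrix of rank one over $K$.
Since $X$ is projective, the rational map $t\mapsto[(1+tR)g]$ extends to a morphism
$\gamma:\P^1_K\to X$.

\begin{lemma}\label{l.degree}
If $R_{ab}=0$ unless $i\le a,b\le j$, then $\deg\gamma^*L_\l\le\l_i-\l_j$.
\end{lemma}
\begin{proof}
The matrix $Rg$ has rank one, so every minor of $g+tRg$ has degree at most one in $t$.
Hence $\deg\gamma^*L_{\om_k}\le1$ for all $k$.
Multiplication by $1+tR$ only replaces the rows $i,\ldots,j$ of $g$ by linear combinations of
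these rows.
So for $k<i$ and for $k\ge j$ the subspace $M^k$ does not move, and $\deg\gamma^*L_{\om_k}=0$.
Therefore $\deg\gamma^*L_\l\le\sum_{k=i}^{j-1}(\l_k-\l_{k+1})=\l_i-\l_j$.
\end{proof}

\begin{lemma}\label{l.Gauss}
Over $K(t)$ we have $[(1+tR)g]=[hg]$, where $h$ is the upper unitriangular matrix with entries
$$h_{ab}=\frac{tR_{ab}}{\delta_a}\quad(a<b),\qquad \delta_a=1+t(R_{11}+\ldots+R_{aa}).$$
\end{lemma}
\begin{proof}
Write $R_{ab}=p_aq_b$, and let $r_1,\ldots,r_n$ be the rows of $1+tR$.
The $b$-th entry of $z_a=q_1r_1+\ldots+q_ar_a$ is $\delta_aq_b$ for $b\le a$ and
$(\delta_a-1)q_b$ for $b>a$.
Hence $r_a-(tp_a/\delta_a)z_a$ is the $a$-th row of $h$.
So for every $k$ the first $k$ rows of $h$ and of $1+tR$ span the same subspace.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}
We determine the values of $v$ on each space $H_\l$.

\begin{thm}\label{t.values}
For every dominant weight $\l$, we have $v(H_\l\setminus\{0\})=FFLV(\l)\cap\Z^d$.
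\end{thm}

Theorem \ref{t.main} follows at once.
Indeed, $FFLV(N\l)=N\cdot FFLV(\l)$, so the points $v(f)/N$ are exactly the rational points of the
rational polytope $FFLV(\l)$.

The next two lemmas prove that all values lie in the polytope.
Let $K=\C(y_1,\ldots,y_d)$, and regard $x$ as a matrix over $K$.

\begin{lemma}\label{l.R}
Let $D$ be a Dyck path from $\l_i$ to $\l_j$.
There is a rank one matrix $R$ over $K$, with $R_{ab}=0$ unless $i\le a,b\le j$, such that all
entries of $R$ have positive valuation and, for every cell $(a,b)$,
$$R_{ab}=x_{ab}\ \text{ if }(a,b)\in D,\qquad v(R_{ab})>v(x_{ab})\ \text{ if }(a,b)\notin D.$$
\end{lemma}
\begin{proof}
Walk along $D$, and fill in the rectangle whose upper left corner is $(i,i+1)$ and whose lower
right corner is the current cell.
Start with $R_{i,i+1}=x_{i,i+1}$.
Each step adds one row or one column to the rectangle.
If $y_m$ is the variable of the new corner, fill this row or column with the multiple of the
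preceding one that has $y_m$ in the corner.
The rank remains one.

The earlier cells of $D$ carry variables $y_l$ with $l>m$.
So each new entry is $y_m$ times a Laurent monomial in $y_{m+1},\ldots,y_d$.
Its valuation is therefore positive and exceeds $v(y_l)$ for all $l>m$.
The new cells other than the corner lie above it or to its left, so their variables are among
these $y_l$.
This gives the required inequalities.
At the end of the walk, put zeros outside the rectangle.
\end{proof}

\begin{lemma}\label{l.upper}
Let $0\ne f\in H_\l$ and $u=v(f)$.
Then $u(D)\le\l_i-\l_j$ for every Dyck path $D$ from $\l_i$ to $\l_j$.
\end{lemma}
\begin{proof}
Extend $v$ to $K(t)$ by treating $t$ as a coefficient.
Denote by $\lt(P)$ the lowest term of a nonzero $P\in\C[t][y_1,\ldots,y_d]$, including its
coefficient in $\C[t]$, and extend $\lt$ to quotients by multiplicativity.

Take $R$ from Lemma \ref{l.R}, put $g=x$, and let $h$ be as in Lemma \ref{l.Gauss}.
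All entries of $R$ have positive valuation, so $\lt(\delta_a)=1$ and
$v(h_{ab})=v(R_{ab})>0$ for $a<b$.
Consider
$$(hx)_{ab}=x_{ab}+h_{ab}+\sum_{a<c<b}h_{ac}x_{cb}.$$
Every term of the last sum has valuation greater than $v(x_{ab})$, because $(c,b)$ lies below
$(a,b)$.
By Lemma \ref{l.R}, the same holds for $h_{ab}$ if $(a,b)\notin D$, while $\lt(h_{ab})=tx_{ab}$ if
$(a,b)\in D$.
Thus
$$\lt\bigl((hx)_{ab}\bigr)=
\begin{cases}(1+t)\,x_{ab}&\text{if }(a,b)\in D,\\ x_{ab}&\text{if }(a,b)\notin D.\end{cases}$$
In particular, the substitution $x\mapsto hx$ preserves the valuation of every monomial, and so
$$\lt\bigl(f(hx)\bigr)=(1+t)^{u(D)}\lt(f).$$

On the other hand, $f$ is a ratio of two sections of $L_\l$, and the denominator has no zeros
on $C$.
By Lemma \ref{l.Gauss}, $f(hx)=f\circ\gamma$ is a ratio of two sections of $\gamma^*L_\l$.
By Lemma \ref{l.degree}, it equals $P/Q$ for some $P,Q\in K[t]$ of degree at most $\l_i-\l_j$
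in $t$.
After clearing denominators, $P,Q\in\C[t][y_1,\ldots,y_d]$.
Now
$$\lt(P)=(1+t)^{u(D)}\lt(f)\lt(Q),$$
and comparing degrees in $t$ gives $u(D)\le\l_i-\l_j$.
\end{proof}

It remains to realize every lattice point as a value.
Here we follow \cite{K19} and \cite[Proposition 3.7]{FFL}.
Order the cells partially by setting $(a,b)\le(a',b')$ if $a\le a'$ and $b\le b'$.
Dyck paths are chains, and a chain that starts in row $a$ and ends in column $b$ extends to a
Dyck path from $\l_a$ to $\l_b$.
Hence a point $u\ge0$ lies in $FFLV(\l)$ if and only if
\begin{equation}\label{e.chain}
u(E)\le\l_a-\l_b\quad\text{for every chain $E$ from row $a$ to column $b$.}
\end{equation}
Denote by $\chi_A\in\Z^d$ the indicator vector of a set $A$ of cells.

\begin{lemma}\label{l.minor}
If $A$ is an antichain of cells $(a,b)$ with $a\le k<b$, then $\chi_A=v(f)$ for some
$f\in H_{\om_k}$.
\end{lemma}
\begin{proof}
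Write $A=\{(a_1,b_1),\ldots,(a_r,b_r)\}$, where $a_1<\ldots<a_r\le k<b_r<\ldots<b_1$.
Let $f$ be the minor of the first $k$ rows of $x$ whose columns are obtained from $1,\ldots,k$ by
replacing each $a_l$ with $b_l$.
The nonzero terms of this determinant are distinct monomials.
By \eqref{e.order}, the lowest one is found by going through the rows from $k$ up to $1$ and
taking each time the leftmost nonzero entry in an unused column.
This rule selects $x_{a_lb_l}$ in row $a_l$ and the diagonal entry $1$ in every other row.
\end{proof}

\begin{lemma}\label{l.peel}
Suppose that $\l_1=\ldots=\l_k>\l_{k+1}$ and $u\in FFLV(\l)\cap\Z^d$.
Then $u-\chi_A\in FFLV(\l-\om_k)$ for some antichain $A$ of cells $(a,b)$ with $a\le k<b$.
\end{lemma}
\begin{proof}
By \eqref{e.chain}, $u_{ab}>0$ implies $b>k$.
Let $A$ be the set of minimal cells among those with $u_{ab}>0$ and $a\le k$.
Then $u'=u-\chi_A\ge0$.
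We check \eqref{e.chain} for $u'$ and $\l-\om_k$.
This weight is dominant, so shortening a chain does not increase the bound.
We may therefore assume that $u'$ is positive on $E$, and in particular that $b>k$.
If $a>k$, the bound is the same as for $\l$, and $u'\le u$.
If $a\le k$, some $\alpha\in A$ is less than or equal to the first cell of $E$.
Then $E\cup\{\alpha\}$ is a chain, and
$$u'(E)\le u(E\cup\{\alpha\})-1\le\l_1-\l_b-1=(\l_a-1)-\l_b.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.values}]
Elements of $H_\l$ are polynomials, so their values lie in $\Z^d_{\ge0}$, and hence in $FFLV(\l)$
by Lemma \ref{l.upper}.
Conversely, let $u\in FFLV(\l)\cap\Z^d$.
We use induction on $\l_1-\l_n$.
If $\l_1=\l_n$, then $u=0=v(1)$.
Otherwise take $k$ and $A$ as in Lemma \ref{l.peel}.
Then $\chi_A=v(f)$ with $f\in H_{\om_k}$ by Lemma \ref{l.minor}, and $u-\chi_A=v(f')$ with
$f'\in H_{\l-\om_k}$ by induction.
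So $u=v(ff')$ and $ff'\in H_\l$.
\end{proof}

\begin{remark}
The argument also gives \cite[Theorem 3.5]{K17}, which says that the body of $L_\l|_{Y_m}$ is the
face of $FFLV(\l)$ on which the first $m$ coordinates vanish.
Set $y_1=\ldots=y_m=0$.
The cells of $D$ that still carry variables form an initial segment of $D$.
If this segment is nonempty, stop the walk in Lemma \ref{l.R} at its end.
Then $[hx]$ lies in $Y_m$, and the proof of Lemma \ref{l.upper} applies to sections over $Y_m$.
Conversely, if $f\in H_\l$ and $v(f)$ lies in the face, then the lowest term of $f$ survives
restriction to $Y_m$.
\end{remark}

The smallest path with a turn already shows how Lemma \ref{l.upper} works.

\begin{example}
Let $n=3$ and $D=\{(1,2),(1,3),(2,3)\}$.
Put $\rho=y_1y_3/y_2$, so that $v(\rho)>0$.
Then
$$x=\begin{pmatrix}1&y_3&y_2\\0&1&y_1\\0&0&1\end{pmatrix},\qquad
R=\begin{pmatrix}0&y_3&y_2\\0&\rho&y_1\\0&0&0\end{pmatrix},$$
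and the substitution $x\mapsto hx$ is
$$y_1\mapsto\frac{1+t+t\rho}{1+t\rho}\,y_1,\qquad y_2\mapsto(1+t+t\rho)\,y_2,\qquad
y_3\mapsto(1+t)\,y_3.$$
It multiplies the minor $y_1y_3-y_2$ by the same factor as $y_1$.
So all Pl\"ucker coordinates become rational functions of degree at most one in $t$, while the
lowest term of each variable is multiplied by $1+t$.
The resulting inequality is $u_{12}+u_{13}+u_{23}\le\l_1-\l_3$.
\end{example}

\section{Comparison with earlier proofs}\label{s.comparison}
\subsection{The inclusion $FFLV(\l)\subset\Delta_v(X,L_\l)$}
In \cite{K17} this is proved by induction along the subvarieties $Y_m$, using the Chevalley
formula and slices of polytopes.
The route through fundamental weights was proposed in \cite[Remark 2.10]{K17} and carried out in
\cite{K19}.
Lemma \ref{l.minor} is the computation made there, and Lemma \ref{l.peel} is
\cite[Proposition 3.7]{FFL}, with its proof phrased in terms of chains.
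We claim no novelty for this half.

\subsection{The inclusion $\Delta_v(X,L_\l)\subset FFLV(\l)$}
In \cite{K17,K19} this follows from equality of volumes.
The deduction is brief, but it rests on three results:
\begin{enumerate}
\item the formula for the volume of a Newton--Okounkov body in terms of the growth of
$\dim H_{N\l}$ \cite{KK,LM};
\item the Borel--Weil theorem, which identifies $H_\l$ with the dual of the irreducible
representation $V_\l$;
\item the equality $\dim V_\l=|FFLV(\l)\cap\Z^d|$, proved by constructing a basis \cite{FFL} or
by comparison with Gelfand--Zetlin patterns \cite{ABS}, \cite[Section 4]{K17}.
\end{enumerate}
Lemmas \ref{l.degree}, \ref{l.Gauss}, \ref{l.R} and \ref{l.upper} replace all three.
They use only row operations and line bundles on $\P^1$, and they treat regular and singular
weights alike.
The count now becomes a consequence: Theorem \ref{t.values} gives
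$\dim H_\l=|FFLV(\l)\cap\Z^d|$, since the dimension of a space of polynomials equals the number of
its lowest monomials.

The closest earlier argument known to us is the straightening law
\cite[Proposition 2.1]{FFL}, which also handles one Dyck path at a time.
It takes place in the PBW-graded module and uses the graded version of our monomial order.
Its proof applies a sequence of differential operators to a power of a root vector, and follows the
leading monomial through an induction with several cases.
Lemma \ref{l.degree} plays the role of the relation from which that proof starts.
Rational curves of the kind considered in Lemma \ref{l.degree} are familiar from the quantum Monk
formula \cite{Bu}.
The walk in Lemma \ref{l.R} is a multiplicative form of the computation of potentials for the
northwest corner rule in transportation problems with Monge costs (cf.\ \cite{H}).
We have not found these curves used elsewhere to derive the Dyck path inequalities.

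\begin{thebibliography}{ABS}
\bibitem[An]{An} D.~Anderson, {\em Okounkov bodies and toric degenerations},
Math. Ann. {\bf 356} (2013), 1183--1202.

\bibitem[ABS]{ABS} F.~Ardila, T.~Bliem, D.~Salazar, {\em Gelfand--Tsetlin polytopes and
Feigin--Fourier--Littelmann--Vinberg polytopes as marked poset polytopes},
J. Combin. Theory Ser. A {\bf 118} (2011), 2454--2462.

\bibitem[Bu]{Bu} A.~S.~Buch, {\em Direct proof of the quantum Monk's formula},
arXiv:math/0107202.

\bibitem[FFL]{FFL} E.~Feigin, G.~Fourier, P.~Littelmann, {\em PBW filtration and bases for
irreducible modules in type $A_n$}, Transform. Groups {\bf 16} (2011), 71--89; arXiv:1002.0674.

\bibitem[Fu]{Fu} N.~Fujita, {\em Newton--Okounkov polytopes of flag varieties and marked
chain-order polytopes}, arXiv:2104.09929.

\bibitem[H]{H} A.~J.~Hoffman, {\em On simple linear programming problems},
Proc. Sympos. Pure Math. {\bf 7}, Amer. Math. Soc., 1963, 317--327.

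\bibitem[KK]{KK} K.~Kaveh, A.~Khovanskii, {\em Newton--Okounkov bodies, semigroups of integral
points, graded algebras and intersection theory}, Ann. of Math. {\bf 176} (2012), 925--978.

\bibitem[K17]{K17} V.~Kiritchenko, {\em Newton--Okounkov polytopes of flag varieties},
Transform. Groups {\bf 22} (2017), 387--402; arXiv:1506.00362.

\bibitem[K19]{K19} V.~Kiritchenko, {\em Newton--Okounkov polytopes of flag varieties for
classical groups}, arXiv:1902.02511.

\bibitem[LM]{LM} R.~Lazarsfeld, M.~Musta\c{t}\u{a}, {\em Convex bodies associated to linear
series}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42} (2009), 783--835.

\bibitem[M]{M} I.~Makhlin, {\em Chain-order polytopes: toric degenerations, Young tableaux and
monomial bases}, arXiv:2211.03499.
\end{thebibliography}

\end{document}
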